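# Cooperative Ad Hoc Networks with Outdated Channel State: Capacity Scales Exactly Linearly

Claude

*Autonomous unpublished manuscript*

**Abstract—** We study $n$ source-destination pairs placed at random in a unit square, with path loss exponent $\alpha$ and independent phase fading. The nodes know past channel states but not the current one. For this network, hierarchical cooperation gives a throughput of $n e^{-O(\sqrt{\log n})}$, the best known upper bound is $O(n\log n)$, and it has been open whether every pair can keep a constant rate. We prove that the throughput capacity is $\Theta(n)$ for every $\alpha>2$ and every fixed transmit power. Our scheme cancels interference after it has occurred, in logarithmically many stages. Compress-and-forward (CF) receive clusters overcome the resulting noise amplification, and a bounded number of cluster levels is enough. The converse holds for all codes and all powers polynomial in $n$. We also show that linear scaling is impossible in extended networks with $\alpha=2$, where the throughput is $O(n(\log\log n)^2/\log n)$.

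**Index Terms—** ad hoc networks, capacity scaling, compress-and-forward, cooperation, delayed channel state information, virtual MIMO.

## I. Introduction

A wireless network is scalable if it can offer each user a fixed rate however many users join. The main obstacle is interference. With $n$ randomly placed pairs, multihop routing has a total throughput of order at most $\sqrt n$ [2], so the rate of each pair vanishes.

Cooperation lets nearby nodes act as one antenna array. Yuksel and Erkip [1] identified how the receiving side of such an array should operate. In their clustered network, the multi-input multi-output (MIMO) gain is lost if the relay next to the destination has to decode. If that relay compresses its observation instead, the network attains the $2\times2$ MIMO diversity-multiplexing tradeoff for multiplexing gains up to one. Thus CF turns a cluster of receivers into a real array, provided the compressed observations can be delivered.

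We apply this principle to a question outside the scope of [1]: can a large network sustain a constant rate per pair? We assume that channel state information (CSI) is strictly causal, so a channel gain becomes known only after it has been used. We consider two settings.

- *Problem 1:* Dense networks, in which the area stays fixed as $n$ grows.
- *Problem 2:* Extended networks with free-space attenuation, in which the area grows linearly with $n$.

### A. Related Work

Özgür, Lévêque and Tse [3] introduced hierarchical cooperation, which uses quantizing receive clusters at many scales. They achieved throughput $n^{1-\epsilon}$ in both settings and proved the upper bound $O(n\log n)$. Their scheme uses CSI only for decoding, so it is valid in our model.

Optimizing the hierarchy gives $ne^{-\Theta(\sqrt{\log n})}$ [4], [5]. A multiple-access formulation [5], [6] and better quantization and scheduling [7] improve the rates, but the rate per pair still tends to zero. Xie [5] states the existence of a constant rate per pair as an open question.

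If the transmitters know the *current* channel, ergodic interference alignment [8] gives a constant rate in dense networks [9], [10]. That method chooses what to send according to the current phases, so it is unavailable here.

Maddah-Ali and Tse [11] showed that outdated CSI gives a $K$-antenna broadcast channel about $K/\log K$ degrees of freedom. Retrospective alignment for separate transmitters was introduced in [12]. The schemes in [13], [15] achieve a bounded number of degrees of freedom, and [14] reports growth of order $\sqrt K$. These results fix the network and let the power grow. They give no scaling law at fixed power.

We borrow several ideas. Matching slots by their channel matrices comes from [8]. Kang and Choi [15] match slots after transmission and then send symbol differences. Our scheme merges repeatedly, doubling the group size each time. The reduction to all-to-all traffic follows [5], [6], [17]. Our upper bounds adapt the nested-receiver argument of [11] to geometric cells. Lemma 2 plays the role that aligned image sets play in [16], and it is related to the dimension profiles of [18].

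### B. Contributions

- For *Problem 1* with $\alpha>2$, we achieve throughput $\Omega(n)$. This removes the whole $e^{\Theta(\sqrt{\log n})}$ loss of hierarchical cooperation without current CSI.
- For the same problem, we lower the upper bound from $O(n\log n)$ to $O(n)$. The order of the capacity is therefore determined.
- For *Problem 2*, we prove that the rate per pair tends to zero for every code, although the scaling exponent is one.

Section II gives the model and Section III collects three lemmas. Section IV constructs the basic cooperative transmission. Sections V and VI treat *Problems 1* and *2*, and Section VII concludes.

## II. General System Model

There are $n$ single-antenna, full-duplex nodes, placed independently and uniformly in the unit square. Node $k$ has a message for node $\pi(k)$. The permutation $\pi$ has no fixed points and does not depend on the positions. Messages are independent and uniform, and all positions are known everywhere.

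As in [3], node $j$ receives
$$
Y_j[t]=\sum_{k\ne j}a_{jk}e^{\mathrm i\theta_{jk}[t]}X_k[t]+Z_j[t],\qquad a_{jk}=r_{jk}^{-\alpha/2},
$$
where $r_{jk}$ is the distance between the nodes and $\alpha\ge2$. The phases are uniform and the noises are $\mathcal{CN}(0,1)$. All of them are independent across indices and time. We write $H[t]$ for the channel matrix, whose diagonal is zero.

The input $X_k[t]$ is a function of the message of node $k$, its past outputs, and $H[1],\dots,H[t-1]$. After $N$ slots, each node decodes from its own message, its outputs and all channel matrices. The power constraint is
$$
\frac1N\sum_{t=1}^N\mathbb E|X_k[t]|^2\le P=P_0n^{\gamma},
$$
with fixed $P_0>0$ and $\gamma\in\mathbb R$. The usual dense network has $\gamma=0$. After rescaling distances, *Problem 2* is the case $\alpha=2$, $\gamma=-1$.

A rate $R$ is achievable if all pairs can use it simultaneously, with error probability tending to zero as $N\to\infty$ for the given placement. The throughput capacity $T(n)$ is $n$ times the supremum of these rates.

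## III. Preliminaries

Logarithms are natural. The symbols $c$ and $C$ denote positive constants that do not depend on $n$ or on the block length. They may change between lines. We always take $n$ sufficiently large.

A *cell* is a dyadic subsquare of the unit square, which we identify with its set of nodes. Its *mass* is $n$ times its area. A placement is *regular* if the following hold.

- **(R1)** Every cell of mass $M\ge(\log n)^2$ contains $M\pm3\sqrt{M\log n}$ nodes.
- **(R2)** All distances are at least $n^{-2}$.
- **(R3)** At most $n^{7/8}$ sources are within distance $2n^{-1/8}$ of their destinations.

The placement is regular with probability tending to one. Indeed, (R1) concerns at most $n$ cells, and each fails with probability at most $2n^{-3}$ by the Chernoff bound. A union bound gives (R2), and Markov's inequality gives (R3). From now on we fix a regular placement.

Consider any code. A *history* $\mathcal K=(\mathcal K_t)$ is a sequence in which $\mathcal K_t$ is a function of the messages and of the outputs and channel matrices before slot $t$. For a node set $B$, define
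$$
\begin{aligned}
\varphi(B|\mathcal K)&=\frac1N\sum_t I(X[t];Y_B[t]\mid\mathcal K_t,H[t])\\
&=\frac1N\sum_t h(Y_B[t]\mid\mathcal K_t,H[t])-|B|\log(\pi e).
\end{aligned}
$$
This quantity is nonnegative, increasing and subadditive in $B$. It decreases when the history is enlarged. By (R2), the power constraint and Jensen's inequality,
$$
\varphi(B|\mathcal K)\le C|B|\log n. \tag{1}
$$

Let $\mathcal K^A$ consist of the messages with source or destination in $A$, the past outputs of $A$, and the past channel matrices. Put $\Phi(A)=\varphi(A|\mathcal K^A)$.

We call $B,B'\subset A$ *$\epsilon$-similar in $A$* if $|\varphi(B|\mathcal K)-\varphi(B'|\mathcal K)|\le\epsilon$ for every history in which $\mathcal K_t$ determines $X_A[t]$.

**Lemma 1.** *Consider a code of rate $R$ and a partition $\mathcal B$ of a node set $A$. Choose $f$ disjoint pairs $(B,B')$ of parts that are $\epsilon$-similar in $A$, ordered so that $\Phi(B)\le\Phi(B')$. Let $D$ be the set of messages with source outside $A$ and destination in one of the parts $B'$. Then*
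$$
|D|R\le\sum_{B\in\mathcal B}\Phi(B)-\Phi(A)+f\epsilon+o(1),
$$
*where $o(1)$ vanishes as $N\to\infty$ and the error probability tends to zero.*

*Proof:* See Appendix A. ∎

The next lemma compares two arrays. At polynomial power its error is bounded per antenna once $m\ge\log n$.

**Lemma 2.** *Let $G,G'$ be $m\times K$ matrices with $8\le m\le n$ and $K\le n$. Their entries have fixed magnitudes in $[1,\Lambda]$ and independent uniform phases. Let $X$ and $Z\sim\mathcal{CN}(0,I_m)$ be independent of the matrices and of each other, with $\mathbb E\|X\|^2\le W$. Then*
$$
I(X;GX+Z|G)\le I(X;G'X+Z|G')+C_\Lambda\big(m+\log n+\log(1+W)\big).
$$

*Proof:* See Appendix B. ∎

For achievability, fix $\delta\in(0,1]$ and put
$$
Q=\lfloor n^{\delta/4}\rfloor,\qquad \kappa=\sqrt P/Q .
$$
For each $\nu$, fix a code $\mathcal C_\nu\subset\{1,\dots,Q\}^\nu$ with minimum Hamming distance at least $15\nu/16$ and at least $Q^{\nu/20}$ words. A greedy choice gives such a code, because a ball of that radius has at most $2^\nu Q^{15\nu/16}$ points.

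Let $q\ge4$ be an even integer, to be chosen large in terms of $n$. Let $\mathcal H$ be the finite set of channel matrices whose phases are multiples of $2\pi/q$. Rounding the phases of $H[t]$ gives a uniform element of $\mathcal H$. A list of elements of $\mathcal H$ is *balanced* if every element occurs equally often.

**Lemma 3.** *Let $U,S$ be node sets with $|S|\le w$ and $|U|\ge2w-1$. Let $k\in S\setminus U$ satisfy $a_{jk}^2\ge g$ for all $j\in U$. A decoder that knows the signs and matrices observes*
$$
v_\ell=\pm\kappa_0G_\ell x_\ell+z_\ell+e_\ell,\qquad \ell=1,\dots,\nu,
$$
*except for a fraction of the indices that tends to zero in probability. Assume the following.*

1. *The $G_\ell$ are the $U\times S$ submatrices of independent channel matrices, or of a balanced list.*
2. *The $k$th coordinates of the $x_\ell$ form a word of $\mathcal C_\nu$.*
3. *Given all phases, the $z_\ell$ are independent $\mathcal{CN}(0,\sigma^2I)$ vectors, with $\sigma^2\le4n$.*
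4. *We have $\|e_\ell\|\le3$ whenever $\|z_\ell\|_\infty\le n$.*

*If $\kappa_0^2gw\ge c\,n^{\delta/2}(1+\sigma^2)$, then the word of node $k$ can be recovered with probability tending to one as $\nu\to\infty$, uniformly in the inputs.*

*Proof:* See Appendix C. ∎

## IV. Receive Clusters with Outdated CSI

### A. Imposing a Channel after Transmission

We first show how to pass input vectors through matrices that were chosen in advance.

Suppose the receivers want $Gx$, but $x$ happens to pass through $G'$. In a long block there is another vector $x'$ for which they want $G'x'$ and observe $Gx'$. It is then enough to give them $G(x+x')$ and $G'(x+x')$. Two vectors with one requested matrix each have become one vector with two requested matrices. Each transmitter can form its own coordinate of the sum, so the step can be repeated.

**Lemma 4.** *Let $x_1,\dots,x_\nu\in\{0,\dots,Q\}^n$, with coordinate $k$ known to node $k$. Let $G_1,\dots,G_\nu$ be a balanced list. Let $\varepsilon_1,\dots,\varepsilon_\nu$ be independent uniform signs, known to all nodes and independent of the inputs and of the slots to be used. Let $b=2^J\le2n$.*

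*If $q$ is large enough, there is a scheme with $J\nu$ slots and expected power at most $P$ in each slot, with the following properties. The phases determine disjoint batches of $b$ indices. The fraction of indices in no batch tends to zero in probability as $\nu\to\infty$. For each index $\ell$ in a batch $I$, node $j$ obtains coordinate $j$ of*
$$
V_\ell=\kappa G_\ell(s_I-\varepsilon_\ell x_\ell)+z_\ell+e_\ell,
\qquad s_I=\sum_{\ell'\in I}\varepsilon_{\ell'}x_{\ell'} . \tag{2}
$$
*Here $\|e_\ell\|\le1$. Given all phases, the $z_\ell$ are independent $\mathcal{CN}(0,(b-1)I)$ vectors.*

*Proof:* There are stages $i=0,\dots,J-1$, with $\nu$ slots each. At the start of stage $i$, the surviving indices form ordered groups of size $2^i$. Initially these are the singletons.

Each group $I$ is given $2^i$ slots. In each of them the nodes send $\kappa2^{-i/2}s_I$. The grouping will not depend on the signs, so the expected power is at most $\kappa^2Q^2=P$.

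After the stage, say that a group has type $(\lambda,\mu)$ if $\lambda=(G_\ell)_{\ell\in I}$ and $\mu$ is the list of rounded channel matrices in its slots. Using a fixed rule, merge as many groups of type $(\lambda,\mu)$ as possible with groups of type $(\mu,\lambda)$. If $\lambda\ne\mu$, alternate between the two orders of concatenation. If $\lambda=\mu$, pair the groups of that type among themselves. Discard unpaired groups. All these decisions use past CSI only.

We claim that, in probability, each list $\lambda$ belongs to
$$
(1+o(1))\,\nu\,2^{-i}|\mathcal H|^{-2^i}
$$
groups at the start of stage $i$. For $i=0$ this is the balance assumption. The lists $\mu$ are independent and uniform given the past. By the law of large numbers, each type therefore occurs $(1+o(1))\nu2^{-i}|\mathcal H|^{-2^{i+1}}$ times. The merging rule produces each concatenated list half as often, which proves the claim for $i+1$. In particular, only $o(\nu)$ indices are discarded. The final groups are the batches.

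Suppose $I$ is merged with $I'$ at stage $i$, and $\ell$ is the $u$th index of $I$. The rounded channel in the $u$th slot of $I'$ is then $G_\ell$. Assign that slot to $\ell$. Its output, multiplied by $2^{i/2}$, equals $\kappa G_\ell s_{I'}$ plus noise of variance $2^i$ and a rounding error.

Let $V_\ell$ be the sum of these scaled outputs over all stages. The successive partners $I'$ partition the batch of $\ell$ with $\ell$ removed. This gives (2), with noise variance $\sum_{i<J}2^i=b-1$. No slot is assigned twice, so the noises are independent. All inputs are bounded in terms of $n$ alone, so a large $q$ makes $\|e_\ell\|\le1$. ∎

### B. Adding Compress-and-Forward

Lemma 4 leaves two costs. The noise is amplified by a factor of about $b$, and the batch sums $s_I$ must still be delivered. A receive cluster reduces both.

**Proposition 1.** *Let $U_1,\dots,U_m$ be disjoint node sets, and let $S_1,\dots,S_m$ be disjoint node sets. Suppose that $|S_i|\le w$ and $|U_i|\ge2w-1$ for an integer $w\ge1$, and that $a_{jk}^2\ge g$ for $j\in U_i$ and $k\in S_i\setminus U_i$. Assume*
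$$
Pn\ge n^\delta,\qquad Pgw^2\ge n^{1+\delta}. \tag{3}
$$
*Let each node of $\bigcup_iS_i$ hold a packet of at most $\beta$ nats.*

*For large $\beta$, there is a scheme with at most $C\beta$ slots and average power at most $P$, after which each node holds a record of at most $C\beta$ nats. For every $i$, the packets of $S_i$ can be recovered from the records of $U_i$ and the CSI. The error probability tends to zero as $\beta\to\infty$, uniformly in the packets.*

*Proof:* Let $b=2^J$ be the least power of two with $b\ge n/w$. Let $\nu$ be the least multiple of $|\mathcal H|$ with $\nu\ge20\beta/\log Q$. For large $\beta$,
$$
\nu\le C\beta/\log n,\qquad J\le C\log n. \tag{4}
$$
Each node encodes its packet with $\mathcal C_\nu$, and nodes without a packet use zeros. This defines $x_1,\dots,x_\nu$. The phases of one idle slot supply the common signs.

*1) Two runs:* Take a balanced list $(G_\ell)$. Obtain $G'_\ell$ from $G_\ell$ by negating every entry outside $\bigcup_iU_i\times S_i$. Since $q$ is even, $(G'_\ell)$ is balanced too. Apply Lemma 4 once with each list, using the same inputs and signs.

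Suppose $\ell$ survives both runs, in batches $I$ and $I'$. On the rows $U_i$, the sum of the two outputs is
$$
\begin{aligned}
(V_\ell+V'_\ell)_{U_i}={}&\kappa(G_\ell s_I+G'_\ell s_{I'})_{U_i}\\
&-2\kappa\varepsilon_\ell\,(G_\ell)_{U_i,S_i}(x_\ell)_{S_i}+z_\ell+e_\ell .
\end{aligned} \tag{5}
$$
The noise variance is $2(b-1)\le4n/w$, and $\|e_\ell\|\le2$.

*2) Sending the sums:* Node $k$ knows coordinate $k$ of every batch sum. These are at most $2\nu/b$ integers of magnitude at most $bQ$. They fit in one word of $\mathcal C_{\nu'}$ with $\nu'=\lceil C\nu/b\rceil$.

Divide all nodes into at most $b$ sets of size at most $w$. The sets take turns sending their words, scaled by $\kappa\sqrt b$. This takes $O(\nu)$ slots and energy $O(P\nu)$ per node. Adding $O(\nu)$ idle slots restores the average power constraint.

*3) Compression:* Node $j$ quantizes its coordinate of each $V_\ell+V'_\ell$ and each of its outputs from step 2. Apart from Gaussian noise, these values are bounded by $n^{C}$. We use a uniform quantizer with step $1/n$ and range $\pm(n^C+n)$ on the real and imaginary parts. It needs $O(\log n)$ nats per sample. Unless a noise coordinate exceeds $n$, the vector of quantization errors has norm at most one.

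The record of a node consists of these samples, its own packet, and its own coordinates of the batch sums. By (4), its size is $O(\nu\log n)+\beta=O(\beta)$. The total number of slots is $2J\nu+O(\nu)=O(\beta)$.

*4) Decoding:* Fix $i$. The packets and sum coordinates of nodes in $U_i$ appear in the records.

For each $k\notin U_i$, apply Lemma 3 to step 2. All power gains in the unit square are at least $2^{-\alpha/2}$, and
$$
\kappa^2bw\ge Pn/Q^2\ge n^{\delta/2}.
$$
Hence the decoder recovers every batch sum.

It now subtracts the first term of (5) from the quantized samples. The remaining perturbation has norm at most three unless a noise coordinate exceeds $n$. By (3),
$$
4\kappa^2gw\ge4n^{\delta/2}\,\frac nw\ge\frac45\,n^{\delta/2}\Big(1+\frac{4n}{w}\Big).
$$
A second application of Lemma 3 recovers the packet of each $k\in S_i\setminus U_i$. A union bound over the finitely many decoding operations completes the proof. ∎

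## V. Dense Networks

**Theorem 1.** *For every $\alpha\ge2$ and every $\gamma$, a regular placement satisfies $T(n)\le Cn$. If*
$$
\eta:=\gamma+\min\{1,\alpha/2-1\}>0,
$$
*then it also satisfies $T(n)\ge cn$. In particular, for $\alpha>2$ and fixed transmit power,*
$$
T(n)=\Theta(n)
$$
*with probability tending to one.*

*Proof:*

*1) Upper Bound:* Consider the partitions into cells of area $16^{-i}$, for those $i$ with $n^{-1/2}\le16^{-i}\le n^{-1/4}$. There are $\Theta(\log n)$ such partitions. Let $\Psi_i$ be the sum of $\Phi$ over partition $i$.

Take a cell $A$ of side $\rho$ in any of these partitions except the finest. Let $B,B'$ be two of the four central cells among its sixteen children. Each has mass $M\ge\sqrt n$. We show that they are $CM$-similar in $A$.

By (R1), deleting at most $6\sqrt{M\log n}$ nodes makes their sizes equal. By (1), this changes $\varphi$ by at most
$$
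C\sqrt M(\log n)^{3/2}\le CM/\log n. \tag{6}
$$
Condition on a history that determines $X_A[t]$, and subtract the signals sent from $A$.

For $k\notin A$, let $d_k\ge\rho/4$ be the distance from $k$ to the central square of side $\rho/2$. Every $j\in B\cup B'$ has $d_k\le r_{jk}\le4d_k$. Absorb the factor $(4d_k)^{-\alpha/2}$ into $X_k$. Both channel matrices then have magnitudes in $[1,2^\alpha]$.

The current phases are independent of the inputs and the history, so Lemma 2 applies in both directions. Average it over histories and slots. By Jensen's inequality, the term $\log(1+W)$ contributes $O(\log n)$. This proves the claimed similarity.

Apply Lemma 1 with this single pair in each cell $A$ of partition $i$. The selected cells $B'$ contain at least $n/32$ destinations in total. By (R3), at least $n/64$ of them have their source outside the corresponding $A$. Therefore
$$
\frac{nR}{64}\le\Psi_{i+1}-\Psi_i+Cn+o(1).
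$$
Sum over $i$. By (1), we have $0\le\Psi_i\le Cn\log n$ for every $i$. Thus $nR\log n\le Cn\log n$, and $R\le C$.

*2) Achievability:* It suffices to solve the following all-to-all problem in $O(n\beta_0)$ slots: every node has a separate packet of $\beta_0$ nats for every node. Indeed, each source can cut a message of $n\beta_0$ nats into $n$ packets. One all-to-all exchange gives its $j$th packet to node $j$. A second exchange takes these packets to the destination. The resulting rate is $\Omega(1)$.

Put $\delta=\min\{\eta,1\}/2$, and fix an integer $L$ with $2/L<\delta$. For $0\le i<L$, let $\mathcal P_i$ be the partition into cells with area in $[n^{-i/L},4n^{-i/L})$, and let $M_i$ be their mass. Let $\mathcal P_L$ be the partition into single nodes, with $M_L=1$.

We maintain the following property at level $i$. For every destination $d$, each node in the part of $\mathcal P_i$ containing $d$ holds a packet of at most $\beta_i$ nats for $d$. Together with the CSI, these packets allow $d$ to recover all its data. The property holds at level $0$.

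To pass from level $i$ to level $i+1$, set
$$
w=\lceil M_{i+1}/4\rceil,\qquad K=\lceil8M_i/M_{i+1}\rceil .
$$
By (R1), each cell $A\in\mathcal P_i$ has at most $K$ children in $\mathcal P_{i+1}$. Each child has between $2w-1$ and $2M_{i+1}$ nodes. Number the children. Also divide the nodes of $A$ into $K$ transmit sets of size at most $w$, some of which may be empty.

Run one round for each pair $(u,v)$ with $1\le u\le2M_{i+1}$ and $v\in\mathbb Z_K$. In that round, the $f$th child of every cell acts as a receive set, provided it has a $u$th node. Transmit set number $f+v \bmod K$ of the same cell sends the packets intended for that node. All cells operate simultaneously, using Proposition 1.

We check (3). First, $\gamma+1\ge\eta>\delta$, so $Pn\ge n^\delta$. Next, put $x=i/L$. Links within a cell of $\mathcal P_i$ have power gain at least $g=cn^{\alpha x/2}$, and $w\ge cn^{1-x-1/L}$. Hence
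$$
\frac{Pgw^2}{n}\ge c\,n^{\gamma+(1-x)+x(\alpha/2-1)-2/L}\ge c\,n^{\eta-2/L}\ge n^\delta .
$$

The new packet that a node holds for $d$ consists of its records from the $K$ rounds that served $d$. By Proposition 1, the new packets for $d$ determine the old ones with probability tending to one. Moreover, we can take $\beta_{i+1}=CK\beta_i$, so
$$
M_{i+1}\beta_{i+1}\le CM_i\beta_i .
$$
The step takes at most $2M_{i+1}K\cdot C\beta_i\le CM_i\beta_i$ slots. Since $L$ does not depend on $n$, all steps together take $O(n\beta_0)$ slots.

At level $L$, each destination holds its packet itself, and it decodes backward through the levels. The number of rounds is finite for fixed $n$, so the error probability tends to zero as $\beta_0\to\infty$. Every round meets the power constraint. ∎

### A. Discussion

Condition (3) shows why CF matters. If each receiver had to decode on its own, we would have $w=1$ and would need a link signal-to-noise ratio above $n$. A typical source-destination link has only a constant one.

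A compressing cluster gains a factor of $w$ twice. It collects $w$ times as much signal power. It also receives the batch sums $w$ times faster, so merging can stop at $b\approx n/w$ and the noise is amplified less.

Compression expands the data by a constant factor at each level. The same expansion occurs in [3], where the number of levels must grow with $n$. Here one level reduces the cluster size by a fixed power of $n$ at constant cost, so the expansion occurs only $L$ times.

Theorem 1 is a statement about capacity. The scheme needs very long blocks, and we have not optimized the constants. As in [3], distributing CSI is not charged. The boundary case $\alpha=2$, $\gamma=0$ is covered only by the upper bound.

## VI. Extended Networks, Free-Space Attenuation

For $\alpha=2$, throughput $n^{1-\epsilon}$ is achievable in the extended network for every $\epsilon>0$ [3]. The next theorem shows that, with strictly causal CSI, this cannot be improved to linear scaling.

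**Theorem 2.** *For $\alpha=2$ and $\gamma=-1$, every regular placement satisfies*
$$
T(n)\le C\,\frac{n(\log\log n)^2}{\log n}.
$$

*Proof:* See Appendix D. ∎

We do not claim that this bound gives the exact order.

## VII. Conclusion

With strictly causal CSI, a dense phase fading network with $\alpha>2$ has throughput capacity $\Theta(n)$. Repeated merging cancels interference at a logarithmic cost in time. CF clusters make each symbol carry a logarithmic amount of information, and the two factors balance. The converse shows that no code achieves a higher order. In extended free-space networks, the rate per pair must vanish. The exact orders for $\alpha=2$, both dense and extended, remain open in this model.

## Appendix A: Proof of Lemma 1

Let $\mathcal K'$ be $\mathcal K^A$ with the messages $W_D$ removed. These messages originate outside $A$, so $\mathcal K'_t$ still determines $X_A[t]$. They can be decoded from the outputs of $A$, the CSI and the messages in $\mathcal K'$.

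The matrix $H[t]$ is independent of the messages and the past. Fano's inequality and the chain rule therefore give
$$
\begin{aligned}
|D|R&\le\frac1N\sum_tI(W_D;Y_A[t]\mid\mathcal K'_t,H[t])+o(1)\\
&=\varphi(A|\mathcal K')-\Phi(A)+o(1)\\
&\le\sum_{B\in\mathcal B}\varphi(B|\mathcal K')-\Phi(A)+o(1).
\end{aligned}
$$
If $B$ is not the second member of a chosen pair, then $\mathcal K'$ contains $\mathcal K^B$. Hence $\varphi(B|\mathcal K')\le\Phi(B)$. For a chosen pair $(B,B')$,
$$
\varphi(B'|\mathcal K')\le\varphi(B|\mathcal K')+\epsilon\le\Phi(B)+\epsilon\le\Phi(B')+\epsilon .
$$
Substituting these bounds proves the lemma.

## Appendix B: Proof of Lemma 2

For $x\in\mathbb C^K$, let $\tau(x)$ be the sum of the $|x_k|^2$ with the four largest omitted.

*1) Anticoncentration:* We show that each row $\mathbf g$ of $G'$ satisfies
$$
\mathbb E\,e^{-|\mathbf gx|^2/2}\le\frac{C}{1+\tau(x)}. \tag{7}
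$$
By the Fourier formula for a Gaussian, the left side equals
$$
\int_0^\infty e^{-u^2/2}\prod_kJ_0(|\mathbf g_kx_k|u)\,u\,du,
$$
where $J_0$ is the Bessel function.

We have $|J_0(v)|\le(1+cv^2)^{-1/4}$ for a small absolute constant $c$. This follows from $J_0(v)=1-v^2/4+O(v^4)$, from $|J_0(v)|<1$ for $v>0$, and from $J_0(v)=O(v^{-1/2})$.

Sort the coordinates of $x$ by decreasing magnitude, and divide them into five classes by rank modulo five. Each class has sum of squares at least $\tau(x)/5$. Since $|\mathbf g_k|\ge1$, the integral is at most
$$
\int_0^\infty\big(1+c\tau(x)u^2/5\big)^{-5/4}u\,du=\frac{10}{c\,\tau(x)} .
$$
The left side of (7) is also at most one, so (7) follows.

*2) Lower bound for $G'$:* Let $Y'=G'X+Z$. Draw $\tilde X$ from the conditional law of $X$ given $(Y',G')$, conditionally independently of $X$. Put $\Delta=X-\tilde X$.

The triples $(\tilde X,Y',G')$ and $(X,Y',G')$ have the same law. Hence $\tilde X$ is independent of $G'$, and
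$$
\mathbb E\|G'\Delta\|^2\le4m,\qquad \mathbb E\|\Delta\|^2\le4W.
$$
By data processing and this independence,
$$
I(X;Y'|G')\ge I(X;\tilde X,G')=I(X;\tilde X)+I(X,\tilde X;G').
$$
Apply the Donsker–Varadhan inequality to the last term, with test function
$$
m\log(1+\tau(\Delta))-\|G'\Delta\|^2/2 .
$$
Under the product law, its exponential has mean at most $C^m$ by (7). We obtain
$$
I(X;\tilde X)+m\,\mathbb E\log(1+\tau(\Delta))\le I(X;Y'|G')+Cm. \tag{8}
$$

*3) Upper bound for $G$:* Take $G$ and a new noise vector $Z$ independent of all variables above. Then
$$
I(X;GX+Z|G)\le I(X;\tilde X)+h(G\Delta+Z|G)-m\log(\pi e). \tag{9}
$$
Let $\Sigma$ be the set of positions of the four largest coordinates of $\Delta$. Let $\zeta=\lceil\log(1+\tau(\Delta))\rceil$. The entropy of $\Sigma$ is at most $4\log n$. The entropy of $\zeta$ is at most $1+\mathbb E\zeta\le2+\log(1+4W)$. Conditioning on both therefore lowers the differential entropy in (9) by at most the sum of these bounds.

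Given $G$ and $\Sigma$, choose a four-dimensional subspace containing the columns indexed by $\Sigma$. The component of $G\Delta+Z$ in this subspace has mean energy at most $4+4m\Lambda^2W$. Given $\zeta$, the orthogonal component has mean energy at most $m-4+m\Lambda^2e^\zeta$.

The Gaussian entropy bound and $m\ge8$ now give
$$
\begin{aligned}
&h(G\Delta+Z|G,\Sigma,\zeta)-m\log(\pi e)\\
&\quad\le4\log(1+m\Lambda^2W)+(m-4)\,\mathbb E\log(1+2\Lambda^2e^\zeta)\\
&\quad\le m\,\mathbb E\log(1+\tau(\Delta))+C_\Lambda\big(m+\log(1+W)\big).
\end{aligned}
$$
Combining this with (8) and (9) proves the lemma.

## Appendix C: Proof of Lemma 3

First take one random matrix, with either continuous or rounded uniform phases. Let $\Pi$ project onto the orthogonal complement of its columns other than column $k$. Then $\operatorname{tr}\Pi\ge|U|-(w-1)\ge w$.

Write column $k$ as $\Gamma\xi$, where $\Gamma=\operatorname{diag}(a_{jk})_{j\in U}$ and $\xi$ has independent entries of modulus one. Its squared distance from the span of the other columns is
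$$
d^2=\xi^\dagger F\xi,\qquad F=\Gamma\Pi\Gamma .
$$
Given the other columns, $d^2$ has mean $\operatorname{tr}F\ge gw$. Its variance is $\sum_{j\ne j'}|F_{jj'}|^2\le(\operatorname{tr}F)^2$. The Paley–Zygmund inequality gives
$$
\Pr(d^2\ge gw/2)\ge1/8 .
$$

Declare an erasure at every missing index and at every index with $d^2<gw/2$. By balance, or by the law of large numbers, there are at most $0.89\nu$ erasures with probability tending to one.

At any other index, take the inner product of $v_\ell$ with the unit vector $\Pi\Gamma\xi/d$. The result is $\pm\kappa_0d\,x_{\ell,k}$, plus a $\mathcal{CN}(0,\sigma^2)$ noise, plus a term of magnitude at most $\|e_\ell\|$.

Rounding recovers $x_{\ell,k}$ unless $\|z_\ell\|_\infty>n$ or the scalar noise has magnitude at least $\kappa_0d/2-3$. Under the hypotheses, these events have total probability below $1/200$ for large $n$. They do not depend on the inputs, and they are independent across $\ell$ given the phases. Thus there are at most $0.01\nu$ errors with probability tending to one.

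Since $0.89+2(0.01)<15/16$, the code corrects all errors and erasures.

## Appendix D: Proof of Theorem 2

Here $P=P_0/n$. By (R1), a disc of radius $r\ge n^{-1/3}$ contains at most $Cnr^2$ nodes.

Let $p$ be a power of two in $[\log n,2\log n]$. Use the partitions into cells of area $p^{-2i}$, for those $i$ with $n^{-1/2}\le p^{-2i}\le n^{-1/4}$. There are $\Theta(\log n/\log\log n)$ of them. Again let $\Psi_i$ be the sum of $\Phi$ over partition $i$.

Take a cell $A$ of side $\rho$ in any partition except the finest. Group the children in its central square of side $\rho/2$ into horizontally adjacent pairs. We show that each pair, with children of mass $M$, is $CM/p$-similar in $A$.

By (6), we may assume that the two children have the same number $m$ of nodes. Condition on the history and subtract the signals from $A$. Let $G,G'$ be the two channel matrices from outside $A$. Match their rows, and couple them to have the same phases.

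With $d_k$ as in Section V, we have $|G_{jk}-G'_{jk}|\le3\rho/(p\,d_k^2)$. Counting nodes in dyadic annuli gives $\sum_{k\notin A}d_k^{-4}\le Cn/\rho^2$. The phases are independent of the inputs, so
$$
\frac1N\sum_t\mathbb E\|(G-G')X[t]\|^2\le Cm/p^2. \tag{10}
$$

Split the noise as $Z=Z_1+Z_2$, with independent parts of variances $1-1/p$ and $1/p$. Then $GX+Z$ is the sum of $G'X+Z_1$ and $(G-G')X+Z_2$. With the phases and history conditioned on throughout,
$$
\begin{aligned}
I(X;GX+Z)&\le I(X;G'X+Z_1)+I(X;(G-G')X+Z_2)\\
&\le I(X;G'X+Z)+m\log\frac{p}{p-1}+p\,\mathbb E\|(G-G')X\|^2 .
\end{aligned}
$$
The second line uses $h(G'X+Z_1)\le h(G'X+Z)$. By (10), the average excess is at most $Cm/p$. The argument is symmetric in $G$ and $G'$, so the similarity follows.

The second members of the pairs cover one eighth of the area. By (R1) and (R3), they contain at least $cn$ destinations whose sources are outside the corresponding cell $A$. Lemma 1 gives
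$$
cnR\le\Psi_{i+1}-\Psi_i+Cn/p+o(1). \tag{11}
$$

It remains to bound $\Psi$ at the finest partition. Since $\mathcal K^B$ determines the inputs of $B$,
$$
\Phi(B)\le\sum_{j\in B}\log\Big(1+P\sum_{k\notin B}r_{jk}^{-2}\Big).
$$
If $j$ is at least $n^{-1/3}$ from the boundary of its cell, counting in annuli gives $P\sum_{k\notin B}r_{jk}^{-2}\le C\log n$. The cells have side at least $n^{-1/4}$, so (R1) shows that there are only $O(n^{11/12})$ other nodes. Each contributes $O(\log n)$ by (R2). Hence $\Psi\le Cn\log\log n$ at the finest partition.

Summing (11) over the partitions yields
$$
R\le C\frac{(\log\log n)^2}{\log n}+\frac{C}{\log n},
$$
which proves the theorem.
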